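\documentclass[11pt]{amsart}
\usepackage[mathscr]{eucal}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\numberwithin{equation}{section}

\newcommand{\F}{{\mathscr{F}}}
\newcommand{\PP}{{\mathscr{P}}}
\newcommand{\QQ}{{\mathscr{Q}}}
\newcommand{\RR}{{\mathscr{R}}}
\newcommand{\LL}{{\mathscr{L}}}
\newcommand{\KK}{{\mathscr{K}}}
\newcommand{\OO}{{\mathscr{O}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\s}{{\mathbb{S}}}
\newcommand{\GC}{{\mathsf{GC}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\Str}{\operatorname{Str}}
\newcommand{\ep}{\varepsilon}
\newcommand{\fint}{{\textstyle\int}}

\begin{document}
\title{CHAIN LEVEL POINCAR\'E DUALITY IN ALL GENERA}
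\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the differential forms on an oriented manifold of dimension at
least $2$ are a homotopy Frobenius algebra in all genera, with operations
supported near the diagonal. The structure can be made involutive if and only
if the Euler class vanishes, and we classify the involutive structures by graph
cohomology. For $\R^d$, this gives the equivalence with formality maps of the
little disks operad conjectured by Johnson-Freyd.
\end{abstract}

\maketitle

\section*{\bf Introduction}

Poincar\'e duality makes the cohomology of an oriented manifold a commutative
Frobenius algebra. Lifting this structure to cochains is a basic problem behind
the string topology of Chas-Sullivan \cite{ChS}. Motivated by string topology,
Gan \cite{Ga} developed Koszul duality for operations composed along trees, and
proved that the dioperads of Lie bialgebras and of Frobenius algebras are Koszul
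dual. This gives a notion of homotopy Frobenius algebra in genus $0$. The theory
was later extended to properads, where one composes along graphs of any genus;
see \cite{MaV}, \cite{V}, \cite{CMW}. Homotopy algebras over the Frobenius
properad have many more operations. The question is whether manifolds have them.

To make this a question about geometry one needs a condition of locality, since
one can always transport the strict structure from cohomology.
Johnson-Freyd \cite{JF1} asks that the operations be given by integral kernels
supported near the diagonal. He proved that in genus $0$ such a structure exists
and is unique up to contractible choice. He also proved that in dimension $1$ it
does not extend to higher genus \cite{JF2}, so something is lost by looking
only at trees. For $\R^d$, he conjectured that the space of extensions to the
involutive Frobenius properad is equivalent to the space of formality maps of
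the little $d$-disks operad. There are several results without locality.
Wilson \cite{Wi} constructed actions on forms by obstruction theory, and
Lambrechts-Stanley \cite{LS} constructed strict models in the simply connected
case. Recently, Naef-Willwacher \cite{NW} used configuration spaces to put a
homotopy unital involutive Frobenius structure on the cohomology of a
parallelized manifold.

We solve the local problem in all dimensions $d\geq2$. Let $M$ be a connected
oriented $d$-manifold, not necessarily compact. Local structures are defined in
\S\ref{sec:51}.
\begin{enumerate}
\item[(A)] $M$ has a local homotopy Frobenius structure in all genera, extending
the wedge product up to homotopy.
\item[(B)] $M$ has an involutive one if and only if its Euler class in
$H^d(M;\R)$ vanishes. In that case, the space of involutive structures is a
product of Eilenberg-MacLane spaces with
\[ \pi_i=\prod_{k}H^k(M)\otimes H^{-i-k}(\GC_d), \]
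where $\GC_d$ is Kontsevich's graph complex, with bivalent vertices allowed.
\item[(C)] The space of translation invariant involutive structures on $\R^d$ is
homotopy equivalent to the space of real formality maps of the little $d$-disks
operad, in the sense of rational homotopy theory.
\end{enumerate}
The equivalence in (C) is obtained by computing both sides. We do not identify
it with the construction sketched in \cite{JF1}.

The main idea is that one complex direction reduces the properad to the
dioperad. Kernels on $\C$ of top holomorphic degree compose to zero along every
graph with a loop, and by Serre duality they contain a resolution of the delta
function. This settles the case where $M$ has two independent vector fields. In
general, we pull back to the bundle of $2$-frames and show that existence
descends. Statement (B) on existence uses neither configuration space integrals
nor graph cohomology. Counting holomorphic degrees to kill loops is familiar from
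the logarithmic formality map; cf. \cite{Ko}, \cite{ARTW}. The descent is modeled
on the descent of formality along field extensions in \cite{Su} \S12.

In \S\ref{sec:1}, we recall the Frobenius properads and prove an extension lemma.
In \S\ref{sec:2}, we attach a properad of kernels to a vector bundle and set up
the obstruction theory. Holomorphic kernels are studied in \S\ref{sec:3}. In
\S\ref{sec:4}, we prove existence and classification for vector bundles, and
deduce (C). In \S\ref{sec:5}, we pass to manifolds and prove (A) and (B).

\section{\bf Frobenius properads}\label{sec:1}

\subsection{}
Complexes are cohomologically graded, over $\R$ unless otherwise stated. An
operation of arity $(m,n)$ has $m\geq1$ outputs and $n\geq1$ inputs. In a
\emph{properad}, operations are composed along connected directed graphs without
oriented cycles; in a \emph{dioperad}, only along trees. The \emph{genus} of a
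graph is its first Betti number. Any dioperad is a properad in which all
compositions of positive genus are zero.

Properads need not have a unit, and $\PP^+$ denotes $\PP$ with a unit adjoined.
We use the model structure of \cite{MeV}, whose weak equivalences are the
quasi-isomorphisms and whose fibrations are the surjections. A $k$-simplex of the
space of morphisms $\PP\to\QQ$, for $\PP$ cofibrant, is a morphism
$\PP\to\QQ\otimes\Omega_{\rm poly}(\Delta^k)$. By a \emph{coefficient algebra} we
mean a unital commutative dg algebra concentrated in finitely many nonnegative
degrees.

\subsection{}
Fix $d\geq2$. Let $\F$ be the unital dioperad of Frobenius algebras with product
$\mu$ of degree $0$ and coproduct $\Delta$ of degree $d$. Up to a shift, it is the
quadratic dual of the Lie bialgebra dioperad in \cite{Ga}. Each $\F(m,n)$ is a
line in degree $d(m-1)$, on which $\s_n$ acts trivially and $\s_m$ by the $d$-th
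power of the sign. Regarded as a properad, $\F$ describes \emph{involutive}
Frobenius algebras, those with $\mu\circ\Delta=0$.

Let $\F^h$ be the properad of all Frobenius algebras. If $d$ is odd, then
$\F^h=\F$. If $d$ is even, then $\F^h(m,n)=\F(m,n)\otimes\R[h]$ with $h$ of degree
$d$, and composition along a graph of genus $g$ introduces a factor $h^g$.

Koszul duality gives a cofibrant properad $(\F_\infty,\partial)$ and a surjective
quasi-isomorphism $\rho:\F_\infty^+\to\F$; see \cite{MaV}, \cite{V}, and
\cite{JF1} \S2 for the shifted version. It is freely generated by
$C=\bigoplus_{g\geq0}C_g$, where $C_g$ is a shift of the dual of the genus $g$
part of the augmentation ideal of the Lie bialgebra properad. Thus $C_g(m,n)$ is
finite dimensional and concentrated in degree
\begin{equation}\label{eqn:deg}
d(m-1+g)-(m+n+2g-3).
\end{equation}
The differential of a generator is a sum of graphs with two vertices. It
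preserves the \emph{total genus}, which is the genus of the graph plus the genera
of its vertices, and $\rho$ vanishes in positive total genus. The part of total
genus $0$ is Gan's resolution of the dioperad $\F$. Let $\F_\infty^{g}$ be the
subproperad generated by $C_0,\ldots,C_g$. The inclusions
$\F_\infty^{g-1}\subset\F_\infty^g$ are cofibrations.

Let $\F^h_\infty$ be the minimal model of the augmentation ideal of $\F^h$; see
\cite{CMW}. It has the same generators of genus $0$. Fix a lift
$q:\F^h_\infty\to\F_\infty$ of $\F^h\to\F$ which is the identity on them.

\subsection{}\label{sec:13}
The complex of derivations from $\F_\infty$ to $\F$ along $\rho$ is a product
\[ \Der(\F_\infty,\F)=\prod_{g\geq0}G_g,\qquad G_g=\Hom_{\s}(C_g,\F). \]
By (\ref{eqn:deg}), the part of $G_g$ of arity $(m,n)$ lies in degree
$m+n-3+(2-d)g$. Hence $G_g$ is finite dimensional in each degree.

Let $\GC_d$ be the complex of connected graphs with all valencies at least $2$,
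completed by genus, in which a graph with $v$ vertices and $e$ edges has degree
$d(v-1)-(d-1)e$. The complex $G_g$ is also the genus $g$ part of the deformation
complex of the Lie bialgebra properad. Therefore \cite{MW} Theorem 1.2.1 and
\cite{W2} give
\begin{equation}\label{eqn:gc}
H\Big(\prod_{g\geq1}G_g\Big)\cong H(\GC_d),
\end{equation}
compatibly with the genus. We recall the following from \cite{W1}.\\
(i) In genus $1$, $H(\GC_d)$ has one basis element of degree $j-d$ for each
$j\geq1$ with $j\equiv2d+1\pmod4$.\\
(ii) In genus $g\geq2$, it lies in degrees at most $(3-d)g-3$.\\
(iii) If $d=2$,the part of genus at least $2$ lies in nonnegative degrees, and $H^0(\GC_2)$ is
the Grothendieck-Teichm\"uller Lie algebra $\mathfrak{grt}_1$.

\subsection{}
Let $A$ be a coefficient algebra over $\R$ or $\C$. Call a morphism
$\alpha:\F_\infty^{g-1}\to\F\otimes A$ \emph{standard} if $\alpha(\mu)=\mu$ and
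$\alpha(\Delta)=\Delta$. By (\ref{eqn:deg}), it then vanishes on the other
generators of genus $0$, so $\alpha=\rho$ on $C_0$.

\begin{Lem}\label{Lem:ext}
For $g\geq1$, every standard morphism $\alpha:\F_\infty^{g-1}\to\F\otimes A$
extends to $\F_\infty$.
\end{Lem}
\begin{proof}
We regard $\alpha$ as unital and $A$-linear. Suppose that $0<k<g$ and that
$\alpha=\rho$ on the generators of genus less than $k$. Then the restriction
$\alpha_k$ of $\alpha$ to $C_k$ is a cocycle of degree $0$ in $G_k\otimes A$.

Consider the complex of $A$-linear derivations of $\F_\infty^+\otimes A$ which
lower the total genus by exactly $k$. Composition with $\rho$ maps it onto
$G_k\otimes A$. This map is a quasi-isomorphism, since $\F_\infty$ is cofibrant
and $\rho$ is a quasi-isomorphism in each total genus. Hence $\alpha_k$ lifts to a
closed derivation $\xi$ of degree $0$. As $\xi$ lowers the genus, $\exp(-\xi)$ is
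an automorphism of $\F_\infty^+\otimes A$ preserving
$(\F_\infty^{g-1})^+\otimes A$. The morphism $\alpha\circ\exp(-\xi)$ is unchanged
on generators of genus less than $k$, and on $C_k$ it equals
$\alpha_k-\rho\xi=0$.

By induction on $k$, we find an automorphism $\phi$ of $\F_\infty^+\otimes A$,
restricting to an automorphism of $(\F_\infty^{g-1})^+\otimes A$, such that
$\alpha\circ\phi=\rho$ on $\F_\infty^{g-1}$. Then $\rho\circ\phi^{-1}$ extends
$\alpha$.
\end{proof}

\section{\bf Kernels on a vector bundle}\label{sec:2}

\subsection{}\label{sec:21}
Let $V$ be an oriented Euclidean vector bundle of rank $d$ over a connected
manifold $X$. For a nonempty finite set $K$, let $V_K:=V^{\oplus K}/V$ be the
quotient by the diagonal. For $K'\subset K$ nonempty, there is a projection
$V_K\to V_{K'}$.

Let $\QQ(V)(m,n)$ be the complex of smooth forms on the total space of $V_{m+n}$
which are supported in a disk bundle of some radius, tensored with one line of
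degree $-d$ for each input. These lines account for the signs and degrees in
integration along fibers.

Let $\Gamma$ be a connected graph with internal edges $E$ and legs $L$, and let
$K_v\subset E\sqcup L$ be the set of edges and legs at a vertex $v$. Given forms
$\varphi_v$ on $V_{K_v}$, their composition is
\begin{equation}\label{eqn:comp}
\int_{V_{E\sqcup L}\to V_L}\ \bigwedge_v\varphi_v ,
\end{equation}
where each $\varphi_v$ is pulled back to $V_{E\sqcup L}$. The integrand has bounded
support because $\Gamma$ is connected. By the theorems of Stokes and Fubini,
$\QQ(V)$ is a properad over the algebra of forms $\Omega(X)$. A smooth map
$\pi:Y\to X$ induces a morphism $\QQ(V)\to\QQ(\pi^*V)$.

{\bf Example.} If $X$ is a point, then $\QQ(\R^d)$ is the properad of translation
invariant smooth kernels on $\R^d$ supported at a bounded distance from the
diagonal. It acts on the compactly supported forms on $\R^d$.

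\subsection{}
Integration along the fibers of $V_{m+n}\to X$ defines a map
\[ \fint:\QQ(V)\to\F\otimes\Omega(X), \]
which commutes with pullback.

\begin{Lem}\label{Lem:tree}
The map $\int$ is a surjective quasi-isomorphism of dioperads.
\end{Lem}
\begin{proof}
It is a surjective quasi-isomorphism by the Thom isomorphism. If $\Gamma$ is a
tree, the map $V_{E\sqcup L}\to\bigoplus_vV_{K_v}$ is an isomorphism of bundles.
Hence the integral of (\ref{eqn:comp}) is the product of the integrals of the
$\varphi_v$.
\end{proof}

If $\Gamma$ has genus $g$, the same map is injective with cokernel $V^{\oplus g}$.
It follows that, up to sign, Thom classes compose along $\Gamma$ to $e(V)^g$ times
a Thom class, where $e(V)\in H^d(X)$ is the Euler class.

Let $B$ be a coefficient algebra. Call a morphism $\alpha$ from $\F_\infty^g$,
$\F_\infty$ or $\F^h_\infty$ to $\QQ(V)\otimes B$ \emph{standard} if
$\int\alpha(\mu)=\mu$ and $\int\alpha(\Delta)=\Delta$. As before, $\int\alpha=\rho$
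on $C_0$. A morphism from $\F_\infty^0$ is the same as a morphism of dioperads from
Gan's resolution, which is cofibrant. Lemma \ref{Lem:tree} thus gives the
following, cf. \cite{JF1} \S3.

\begin{Lem}\label{Lem:zero}
The space of standard morphisms $\F_\infty^0\to\QQ(V)$ is contractible.
\end{Lem}

\subsection{}\label{sec:23}
Let $g\geq1$, and let $\alpha:\F_\infty^{g-1}\to\QQ(V)\otimes B$ be standard. For
$c\in C_g$, write $\partial c=\partial'c+\partial''c$, where
$\partial''c\in\F_\infty^{g-1}$ and $\partial'c$ consists of the graphs with a
vertex in $C_g$. Such a graph is a tree whose other vertex is in $C_0$. Let
\[ N_g:=\Hom_{\s}(C_g,\QQ(V)\otimes B),\qquad
Df:=df-(-1)^{|f|}f\circ\partial', \]
where $\alpha$ is applied to the vertex in $C_0$. An extension of $\alpha$ to
$\F_\infty^g$ is an element $f\in N_g$ of degree $0$ with
\begin{equation}\label{eqn:obs}
Df=\theta(\alpha),\qquad \theta(\alpha):=\alpha\circ\partial''.
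\end{equation}
The identity $\partial^2=0$ gives $D^2=0$ and $D\theta(\alpha)=0$.

Only trees enter the definition of $D$, so
\begin{equation}\label{eqn:N}
\fint:N_g\to G_g\otimes\Omega(X)\otimes B
\end{equation}
is a chain map. It is a quasi-isomorphism by Lemma \ref{Lem:tree} and the complete
filtration by $m+n$. Therefore $\alpha$ extends to $\F_\infty^g$ if and only if
the class
\[ o(\alpha):=[\fint\theta(\alpha)]\in H^1(G_g\otimes\Omega(X)\otimes B) \]
vanishes. This class commutes with pullback and with extension of scalars.

\section{\bf Holomorphic kernels}\label{sec:3}
In this section, forms have complex coefficients.

\subsection{}
Take $V=\C$ over a point, so that $V_{m+n}\cong\C^N$ with $N=m+n-1$. Say that a
compactly supported form $\varphi$ of type $(N,N)$ has the \emph{mean value
property} if
\[ \int f\varphi=f(0)\int\varphi\qquad\textrm{for all entire functions $f$ on $\C^N$.} \]
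Let $\PP(m,n)\subset\QQ(\C)(m,n)$ be spanned by the forms of type $(N,p)$ with
$p<N$, and by the forms of type $(N,N)$ with the mean value property.

\begin{Prop}\label{Prop:P}
\emph{(a)} $\PP$ is a subproperad of $\QQ(\C)$ in which all compositions of
positive genus vanish.\\
\emph{(b)} Integration is a surjective quasi-isomorphism $\PP(m,n)\to\F(m,n)$.
\end{Prop}
\begin{proof}
On forms of type $(N,\bullet)$, the differential is $\bar\partial$. By Serre
duality \cite{Se}, the complex of compactly supported forms of type $(N,\bullet)$
on $\C^N$ is exact except in type $(N,N)$, where the exact forms are those
$\varphi$ with $\int f\varphi=0$ for all entire $f$. Such forms have the mean value
property, so $\PP(m,n)$ is a subcomplex. Its cohomology is in the top degree and
injects into $\C$ by integration. A radial bump form of integral $1$ has the mean
value property. This proves (b).

Let $\varphi_v\in\PP$ be placed at the vertices of a graph $\Gamma$ of genus $g$.
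The integrand in (\ref{eqn:comp}) has holomorphic degree
\[ \sum_v(|K_v|-1)=|E|+|L|-1+g \]
on the vector space $V_{E\sqcup L}$ of complex dimension $|E|+|L|-1$. Hence it
vanishes if $g>0$.

If $g=0$, the integrand is the external product of the $\varphi_v$ on
$V_{E\sqcup L}=\bigoplus_vV_{K_v}$. It has top holomorphic degree, and so does its
integral along the fibers of the complex linear map $V_{E\sqcup L}\to V_L$. For
homogeneous $\varphi_v$, the result has top degree only if every $\varphi_v$ does.
In that case it has the mean value property, since this property is preserved by
external products and by integration along complex linear surjections. This proves
(a).
\end{proof}

{\bf Remark.} On $\R$, the forms of top degree also compose to zero along loops.
However, their cohomology is the space of smooth densities, which does not contain
the delta function. This is where $d\geq2$ is needed.

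\subsection{}
\begin{Prop}\label{Prop:two}
Suppose $V$ has two orthonormal sections, and let $B$ be a coefficient algebra. For
$g\geq1$, every standard morphism $\alpha:\F_\infty^{g-1}\to\QQ(V)\otimes B$ with
complex coefficients extends to $\F_\infty$.
\end{Prop}
\begin{proof}
Write $V=\C\oplus V'$, where $V'$ has rank $d-2$; the definitions of
\S\ref{sec:21} and Lemma \ref{Lem:tree} make sense in any rank. Let
$\RR(m,n):=\PP(m,n)\otimes\QQ(V')(m,n)$. The external product of forms is a
morphism of properads $\RR\to\QQ(V)$. By Proposition \ref{Prop:P}(a), compositions
of positive genus vanish in $\RR$. Hence the restriction of $\int$ to $\RR$ is a
morphism of \emph{properads}. By Proposition \ref{Prop:P}(b) and Lemma
\ref{Lem:tree}, we obtain quasi-isomorphisms of properads
\[ \QQ(V)\otimes B\longleftarrow\RR\otimes B\longrightarrow\F\otimes A,
\qquad A=\Omega(X)\otimes B, \]
of which the second is surjective.

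Since $\F_\infty^{g-1}$ is cofibrant, $\alpha$ is homotopic to a morphism
$\tilde\alpha$ with values in $\RR\otimes B$. Homotopic morphisms agree on
cohomology, and $A$ has no exact elements of degree $0$, so $\int\tilde\alpha$ is
standard. By Lemma \ref{Lem:ext}, it extends to $\F_\infty$. Since
$\F_\infty^{g-1}\subset\F_\infty$ is a cofibration, this extension lifts to an
extension of $\tilde\alpha$. By the homotopy extension property, $\alpha$ extends.
\end{proof}

\section{\bf Existence and classification}\label{sec:4}

\subsection{}
Call $V$ \emph{admissible} if $d$ is even and $e(V)=0$, or if $d=2k+1$ and the
Pontryagin class $p_k(V)\in H^{2d-2}(X)$ is zero. All classes are real.

\begin{Lem}\label{Lem:frame}
Let $\pi:Y\to X$ be a component of the bundle of orthonormal $2$-frames in $V$. If
$V$ is admissible, then $\pi^*:H(X)\to H(Y)$ is injective.
\end{Lem}
\begin{proof}
Let $S\to X$ be the sphere bundle of $V$. Over $S$, we have $V=\R\oplus V'$, and
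$Y$ is a component of the sphere bundle of $V'$. If $d=2$, then $Y=S$. If $d>2$,
the Gysin sequence shows that the kernel of $H(S)\to H(Y)$ is generated by
$x:=e(V')$.

If $d$ is even, then $H(X)\to H(S)$ is injective because $e(V)=0$, and $x=0$
because $V'$ has odd rank. If $d=2k+1$, then $x$ restricts on each fiber to the
Euler class of $S^{2k}$, which is nonzero. Hence $H(S)=H(X)\oplus H(X)x$. Moreover,
$x^2=p_k(V')=p_k(V)=0$. The ideal generated by $x$ is therefore $H(X)x$, which
meets $H(X)$ in zero.
\end{proof}

\begin{Thm}\label{Thm:V}
Let $V$ be admissible of rank $d\geq2$, let $B$ be a coefficient algebra, and let
$g\geq1$. Every standard morphism $\alpha:\F_\infty^{g-1}\to\QQ(V)\otimes B$
extends to $\F_\infty^g$. In particular, there is a standard morphism
$\F_\infty\to\QQ(V)$.

Conversely, if a standard morphism $\F_\infty\to\QQ(V)$ exists, then $e(V)=0$.
\end{Thm}
\begin{proof}
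Let $\pi:Y\to X$ be as in Lemma \ref{Lem:frame}. By Proposition \ref{Prop:two},
the complexification of $\pi^*\alpha$ extends. Hence $o(\alpha)$ is in the kernel
of
\[ H^1(G_g\otimes\Omega(X)\otimes B)\to H^1(G_g\otimes\Omega(Y)\otimes B)\otimes\C. \]
This map is injective by Lemma \ref{Lem:frame} and the K\"unneth formula, so
$\alpha$ extends. The second assertion follows by induction from Lemma
\ref{Lem:zero}.

For the converse, $\mu\circ\Delta$ is a boundary in $\F_\infty$, while its image in
$\QQ(V)$ represents $\pm e(V)$ times a Thom class.
\end{proof}

\subsection{}
Let $\Str(V)$ be the space of standard morphisms $\F_\infty\to\QQ(V)$. For a
complex $N$, let $Z(N)$ be a simplicial vector space with $\pi_iZ(N)=H^{-i}(N)$
for $i\geq0$. It is a product of Eilenberg-MacLane spaces.

\begin{Thm}\label{Thm:class}
If $V$ is admissible of rank $d\geq2$, then
\[ \Str(V)\simeq\prod_{g\geq1}Z(G_g\otimes H(X)). \]
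Thus $\pi_i\Str(V)\cong\prod_kH^k(X)\otimes H^{-i-k}(\GC_d)$, with the tensor
products completed by genus.
\end{Thm}
\begin{proof}
By Lemma \ref{Lem:zero}, we may fix the morphism on $\F_\infty^0$. Let $S_g$ be the
space of its extensions to $\F_\infty^g$, so that $\Str(V)\simeq\lim S_g$. Let
$N_{g,\bullet}$ be the simplicial complex of vector spaces obtained from
\S\ref{sec:23} with $B=\Omega_{\rm poly}(\Delta^\bullet)$. Its differential does not
depend on the point of $S_{g-1}$. By (\ref{eqn:obs}), $S_g\to S_{g-1}$ is the
pullback along $\theta$ of the fibration
\[ D:N^0_{g,\bullet}\to\ker(D:N^1_{g,\bullet}\to N^2_{g,\bullet}), \]
whose total space is contractible. By (\ref{eqn:N}), it is a principal fibration
with group $Z(G_g\otimes H(X))$.

Let $K\subset S_{g-1}$ be a finite simplicial subset. Theorem \ref{Thm:V} with
$B=\Omega_{\rm poly}(K)$ shows that $K$ lifts to $S_g$, so $\theta|_K$ is null
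homotopic. The target of $\theta$ is a simplicial vector space. The homotopy class
of $\theta$ is therefore a collection of cohomology classes with coefficients in
real vector spaces, and such classes are detected on finite subsets. Hence $\theta$
is null homotopic, the principal fibration is trivial, and
$S_g\cong S_{g-1}\times Z(G_g\otimes H(X))$. The last assertion follows from
(\ref{eqn:gc}).
\end{proof}

\subsection{}
By a \emph{formality map} of the little $d$-disks operad, we mean a weak
equivalence, in the homotopy theory of Hopf cooperads, between its real cochains
and its real cohomology, which induces the identity on cohomology.

\begin{Cor}\label{Cor:JF}
For $d\geq2$, the space $\Str(\R^d)$ is homotopy equivalent to the space of
formality maps of the little $d$-disks operad. For $d=2$, its set of components is
in bijection with $\mathfrak{grt}_1$.
\end{Cor}
\begin{proof}
Formality maps exist; see \cite{Ko}, \cite{LV}, \cite{F}. Their space is therefore
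equivalent to the space of homotopy automorphisms of the cohomology Hopf cooperad
which induce the identity on cohomology. By the main theorem of \cite{FW}, taken
with real coefficients, this is $Z(\GC_d)$. By Theorem \ref{Thm:class}, so is
$\Str(\R^d)$. The last assertion follows from \S\ref{sec:13}(iii).
\end{proof}

\section{\bf Manifolds}\label{sec:5}
Let $M$ be a connected oriented manifold of dimension $d\geq2$. Fix a complete
Riemannian metric with positive injectivity radius; one exists by \cite{Gr}.

\subsection{}\label{sec:51}
Supports grow under composition, so kernels in a fixed small neighborhood of the
diagonal do not form a properad. In \cite{JF1} this is handled with a filtration
by length scales. We use families whose support shrinks to the diagonal, in the
manner of the tangent groupoid of Connes \cite{Co}.

For a nonempty finite set $K$, let $D_K$ be the deformation to the normal cone of
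the diagonal of $M^K$, with parameter $\ep\geq0$. It is a manifold with boundary,
whose fiber is $M^K$ for $\ep>0$ and $(TM)_K$ for $\ep=0$. For any $k_0\in K$, it
has coordinates $(x,(v_k)_{k\neq k_0},\ep)$ near $\ep=0$, where $x_{k_0}=x$ and
$x_k=\exp_x(\ep v_k)$. For $K'\subset K$ nonempty, the projection $D_K\to D_{K'}$
is a submersion with oriented fibers.

Let $\LL(M)(m,n)$ consist of the smooth forms on $D_{m+n}\cap\{\ep<\ep_0\}$, for
some $\ep_0>0$, whose support has all $|v_k|\leq r$, for some $r$. Two forms are
identified if they agree for small $\ep$, and degrees are shifted as in
\S\ref{sec:21}. Thus, for $\ep>0$, these are kernels on $M^{m+n}$ supported within
distance $O(\ep)$ of the diagonal. Formula (\ref{eqn:comp}), with $D_K$ in place of
$V_K$, makes $\LL(M)$ a properad. Restriction to $\ep=0$ is a morphism
\begin{equation}\label{eqn:res}
\LL(M)\to\QQ(TM).
\end{equation}
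If $r\ep_0$ is less than the injectivity radius, the region $|v_k|\leq r$ is a
bundle of products of disks over $M\times[0,\ep_0)$. Hence (\ref{eqn:res}) is a
surjective quasi-isomorphism, by the Thom isomorphism.

A \emph{local Frobenius structure} on $M$ is a morphism $\F^h_\infty\to\LL(M)$
whose restriction to $\ep=0$ is standard. A \emph{local involutive structure} is
such a morphism $\F_\infty\to\LL(M)$.

\begin{Prop}\label{Prop:act}
A local structure determines, up to homotopy, an action of $\F^h_\infty$
(resp. $\F_\infty$) on $\Omega_c(M)$ by smooth kernels. On any finitely generated
dg subproperad, this action is homotopic to one whose generators are supported
arbitrarily close to the diagonal. The underlying homotopy commutative algebra is
equivalent to $\Omega_c(M)$ with the wedge product.
\end{Prop}
\begin{proof}
Let $\KK$ be the properad of smooth kernels on $M$ supported at a bounded distance
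from the diagonal. It acts on $\Omega_c(M)$, where the $n$-th tensor power is
understood as $\Omega_c(M^n)$. Let $\KK'$ be the analogous properad of germs at
$\ep=0$ of forms on $M^{m+n}\times(0,\ep_0)$. Restriction to $\ep>0$ maps $\LL(M)$
to $\KK'$, and the inclusion of constant families $\KK\to\KK'$ is a
quasi-isomorphism by the Poincar\'e lemma. This gives the action. Evaluation at a
small $\ep$ gives the second assertion.

Let $\OO(n)$ consist of germs of forms in $\ep>0$ with values in continuous
operators $\Omega_c(M^n)\to\Omega_c(M)$ supported within distance $O(\ep)$ of the
diagonal. This is an operad which contains the wedge product and receives a map from
$\LL(M)(1,n)$. Its kernels are smooth in the output and are currents in the inputs.
The Poincar\'e lemma for compactly supported currents gives $H(\OO(n))=H(M)$, where
both the wedge product and a Thom form represent $1$. There is no cohomology in
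negative degrees. Hence two morphisms to $\OO$ from a cofibrant resolution of the
commutative operad are homotopic if they agree on $H^0$.
\end{proof}

\subsection{}
The next lemma is needed when the Euler class is nonzero.

\begin{Lem}\label{Lem:h}
If $d$ is even, then $H^{1-d}\Der(\F_\infty,\F)$ is one dimensional, and its image
under $q^*$ in $H^{1-d}\Der(\F^h_\infty,\F)$ is zero.
\end{Lem}
\begin{proof}
The complex $G_0$ is in nonnegative degrees. By \S\ref{sec:13}(i), genus $1$
contributes one class, with $j=1$. Genus at least $2$ contributes nothing, by (iii)
if $d=2$, and by (ii) if $d\geq4$, since then $3-2d<1-d$.

The properad $\F^h/(h^2)$ is a square zero extension of $\F$ by $\F[-d]$. The
obstruction to lifting $\rho$ to it is a class in $H^{1-d}\Der(\F_\infty,\F)$. This
class is nonzero, because $\mu\circ\Delta$ is a boundary in $\F_\infty$ and equals
$h$ in $\F^h/(h^2)$. Its image under $q^*$ is zero, because $\rho q$ does lift.
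\end{proof}

\begin{Thm}\label{Thm:main}
Let $M$ be a connected oriented manifold of dimension $d\geq2$.\\
\emph{(a)} $M$ has a local involutive structure if and only if $e(TM)=0$. In that
case, the space of such structures is homotopy equivalent to
$\prod_{g\geq1}Z(G_g\otimes H(M))$.\\
\emph{(b)} $M$ has a local Frobenius structure.
\end{Thm}
\begin{proof}
By (\ref{eqn:res}), we may replace $\LL(M)$ by $\QQ:=\QQ(TM)$.

(a) If $d$ is odd, then $e(TM)=0$, and $TM$ is admissible because $2d-2>d$. If $d$
is even, admissibility means $e(TM)=0$. Now apply Theorems \ref{Thm:V} and
\ref{Thm:class}.

(b) If $e(TM)=0$, compose a local involutive structure with $q$. Otherwise, $d$ is
even and $M$ is closed. Let $p:S\to M$ be the sphere bundle of $TM$, and let
$\vartheta$ be a global angular form on $S$, with $d\vartheta=p^*\omega$ for some
$\omega\in\Omega^d(M)$. Let $\QQ[z]:=\QQ\oplus z\QQ$, where $z$ has degree $d-1$
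and $dz=\omega$. By the Gysin sequence, $z\mapsto\vartheta$ defines a
quasi-isomorphism $\QQ[z]\to\QQ(p^*TM)$. The bundle $p^*TM$ is admissible. Hence
Theorem \ref{Thm:V} gives a morphism
\[ \alpha+z\alpha':\F_\infty\to\QQ[z] \]
with $\int\alpha(\mu)=\mu$ and $\int\alpha(\Delta)=\Delta$. Here $\alpha$ is a
morphism of graded properads, $\alpha'$ is a derivation along $\alpha$ of degree
$1-d$, and
\begin{equation}\label{eqn:z}
d\alpha-\alpha\partial=-\omega\alpha',\qquad d\alpha'+\alpha'\partial=0.
\end{equation}

Let $\bar\QQ:=\QQ/\Omega^{>0}(M)\QQ$ be the properad of forms along the fibers. By
(\ref{eqn:z}), $\alpha$ induces a dg morphism $\bar\alpha:\F_\infty\to\bar\QQ$, and
$\alpha'$ induces a closed derivation $\bar\alpha'$. We claim that $\bar\alpha'q$
is exact.

Enlarge $\bar\QQ(1,1)$ to the smooth families of compactly supported currents on
the fibers. An operation of arity $(1,1)$ is composed with another operation only
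along a single edge, by convolution. So we obtain a unital properad $\bar\QQ'$, and
$\bar\QQ\to\bar\QQ'$ is a quasi-isomorphism. Now $\bar\alpha$ extends to a unital
quasi-isomorphism $\F_\infty^+\otimes C^\infty(M)\to\bar\QQ'$. Thus, as a bimodule
over $\F_\infty$, $\bar\QQ$ is quasi-isomorphic to $\F\otimes C^\infty(M)$. The
claim follows from Lemma \ref{Lem:h}.

Write $\bar\alpha'q=d\gamma-\gamma\partial$, where $\gamma$ is a derivation
$\F^h_\infty\to\bar\QQ$ of degree $-d$. Since $\omega$ has top degree on $M$,
multiplication by $\omega$ is a well defined chain map $\bar\QQ\to\QQ$, and its
image is an ideal of square zero. Hence
\[ \beta:=\alpha q+\omega\gamma:\F^h_\infty\to\QQ \]
is a morphism of graded properads, and by (\ref{eqn:z}) it commutes with the
differentials. For degree reasons $\int\gamma(\mu)=\int\gamma(\Delta)=0$, so
$\beta$ is standard.
\end{proof}

{\bf Example.} Suppose $e(TM)=0$. By \S\ref{sec:13}, the homotopy classes of local
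involutive structures on $M$ are parametrized by
\[ \left\{\begin{array}{ll}
\mathfrak{grt}_1\oplus H^1(M) & \textrm{if $d=2$,}\\
\R\oplus\big(H^3(M)\otimes H^{-3}(\GC_3)\big) & \textrm{if $d=3$,}\\
\bigoplus_{j\geq1,\ j\equiv2d+1\ (4)}H^{d-j}(M) & \textrm{if $d\geq4$.}
\end{array}\right. \]
In particular, in dimension at least $4$, a structure is determined up to homotopy
by its operations of genus $0$ and $1$.

{\bf Remarks.} (1) In \cite{JF1}, the quantization of Poisson AKSZ field theories
is reduced to the existence of a local involutive structure on the source manifold.
Theorem \ref{Thm:main} provides one on $\R^d$ for $d\geq2$, and more generally on
every oriented manifold of dimension at least $2$ which is noncompact, or odd
dimensional, or of Euler characteristic zero.\\
(2) The classes in the definition of admissibility are those which govern the
action of the orthogonal group on the little disks operad in \cite{KW}. For a
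general bundle of odd rank, we have not shown that admissibility is necessary in
Theorem \ref{Thm:V}. This does not matter for tangent bundles.

\end{document}
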